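\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\mco}{\mathcal O}
\newcommand{\HH}{\mathfrak H}
\newcommand{\hh}{\mathfrak h}
\newcommand{\KK}{\mathfrak K}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\as}{\mathrm{as}}
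\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathsf V}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Bisognano--Wichmann property\\ without asymptotic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in a Haag--Kastler theory the Bisognano--Wichmann property spreads from the single-particle space of a Wigner particle, massive or massless, to all states which can be reached by creating and annihilating incoming and outgoing particles of this kind. Neither asymptotic completeness nor a mass gap is assumed. In particular, a theory with photons has the Bisognano--Wichmann property if all states orthogonal to the photon scattering states emit or absorb light. This is what one expects in the vacuum sector of QED, where the charged particles have no sharp mass. The proof uses boost invariant functions of the initial and final momentum to turn local operators into asymptotic ones, and shows that this operation is compatible with the Tomita operator of a wedge.
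\end{abstract}

\section{Introduction}

The algebra of a wedge and the vacuum vector determine, through Tomita--Takesaki theory, a one-parameter unitary group. In theories generated by finite-component Wightman fields, Bisognano and Wichmann identified it with the group of boosts preserving the wedge \cite{BW}. In the Haag--Kastler framework this identity, the Bisognano--Wichmann (B-W) property, leads to wedge duality, to the PCT theorem and to the connection between spin and statistics \cite{GL95}. It does not follow from the axioms, as fields with infinitely many components show \cite{BGL93,Mor}. One therefore looks for physical circumstances which enforce it.

Conformal covariance is one of them \cite{BGL93}; see \cite{MNO} for more general symmetry groups. There are also criteria in terms of analyticity or boundedness properties of the boosts \cite{BY,GL01}. For theories with particles the known route is scattering theory. It was taken by Mund in the massive case \cite{Mu01}, and by Dybalski and Morinelli in the massless case \cite{DM}, the latter using the modularity condition of \cite{Mor}. Both proofs start on the single-particle space and proceed by induction on the number of particles, so both need asymptotic completeness. This assumption is notoriously difficult to verify, cf.\ \cite{DG14}, and it is expected to fail in the most important example. The vacuum sector of QED contains electron--positron pairs, electrons have no sharp mass \cite{Bu86}, and the scattering states of photons can be complete only below the pair threshold. How to obtain the B-W property in this situation was posed as an open problem in \cite[Sect.~6]{DM}.

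In the present paper we remove asymptotic completeness from the argument. Let a theory contain a particle on whose single-particle space the B-W property holds; for photons this is automatic \cite{DM}. We prove that the modular group of a wedge acts on the asymptotic creation and annihilation operators of this particle as the boosts do, and that the modular conjugation exchanges incoming and outgoing operators. These relations hold on \emph{all} states of bounded energy, including those which have no interpretation in terms of Wigner particles. Hence the B-W property holds on everything that is generated from the vacuum by incoming and outgoing operators \emph{together}. In QED this includes the charged matter left behind by collisions of photons. We need no description of this matter. It is enough that it cannot hide from the photons.

The obstacle to such a result is that the modular group is known to act locally only in the two directions of the boost \cite{Bo92}. It maps a local operator to one which may extend along the whole edge of the wedge. Huygens' principle does not apply to such operators, and the velocity ordering used in \cite{Mu01,DM} is available only on scattering states. We therefore work with the Tomita operator instead of the modular group. Our main observation is that the Tomita relation for a local operator persists when its matrix elements are multiplied by a boost invariant function of the initial and final momentum (Lemma~\ref{lem:key}). The asymptotic operators are limits of operators of this form, and a core argument then yields the action of the modular group.

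Several ingredients are taken from earlier work. Functions of the momentum were used to act on standard subspaces by Longo and Witten \cite{LW11}. Lorentz invariant approximants and weak limits of asymptotic fields appear in \cite{He14}, our energy bounds follow \cite{Bu90}, and maps between $\HH$ and its tensor product with a single-particle space are used in \cite{DG14,AD17}. The exchange of incoming and outgoing operators extends Epstein's PCT theorem for the $S$-matrix \cite{Ep67} and its modular form \cite{Sch99,Mu01} beyond the space of scattering states.

The paper is organized as follows. Sect.~\ref{sec:results} introduces the framework and contains the results. Sect.~\ref{sec:prelim} collects tools from modular theory and harmonic analysis. In Sect.~\ref{sec:asymptotic} we construct the asymptotic operators, and in Sect.~\ref{sec:BW} we determine the action of the modular objects on them and derive the B-W property. The appendix identifies our operators with Buchholz' asymptotic fields in the massless case.

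\section{Framework and results}\label{sec:results}

\subsection{Local nets and the Bisognano--Wichmann property}

\begin{definition}
A local net $(\A,U,\Om)$ assigns to each double cone $\mco\subset\RR^{1+3}$ a von Neumann algebra $\A(\mco)$ on a Hilbert space $\HH$, subject to the following conditions.
\begin{enumerate}
\item \textbf{Isotony:} the assignment preserves inclusions.
\item \textbf{Locality:} algebras of spacelike separated double cones commute.
\item \textbf{Covariance:} $U$ is a continuous unitary representation of $\RR^4\rtimes\mathrm{SL}(2,\mathbb C)$, and $U(\lambda)\A(\mco)U(\lambda)^*=\A(\lambda\mco)$.
\item \textbf{Positivity of the energy:} $U(x)=e^{iP\cdot x}$, where $P$ has its joint spectrum in the closed forward cone $\overline V_+$.
\item \textbf{Vacuum:} $\Om$ is a $U$-invariant unit vector which spans the translation invariant vectors and is cyclic for $\A_\loc:=\bigcup_\mco\A(\mco)$.
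\end{enumerate}
\end{definition}

We write $A(x)=U(x)AU(x)^*$ and call $A$ \emph{smooth} if $x\mapsto A(x)$ is smooth in norm. The spectral projection of $P^0$ for $(-\infty,E]$ is denoted by $\Pi_E$, and $D_c:=\bigcup_E\Pi_E\HH$ is the space of vectors of bounded energy.

A wedge $W$ is a Poincar\'e transform of $W_1=\{x:x^1>|x^0|\}$, and $W'$ is the opposite wedge. Let $\Lambda_W(t)$ be the boosts preserving $W$, parametrized by the rapidity, and $\lambda_W(t)$ their lifts. The vacuum is cyclic and separating for the von Neumann algebra $\A(W)$ generated by the $\A(\mco)$ with $\mco\subset W$. Let $\De_W$ and $J_W$ be the corresponding modular objects. Since the boosts preserve $\A(W)$ and $\Om$, they commute with $\De_W$, so that
\begin{equation}
Z_W(t):=\De_W^{it}\,U(\lambda_W(2\pi t))
\end{equation}
is a one-parameter group. It commutes with the translations by Borchers' theorem, which is recalled in (\ref{eq:borchers}).

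\begin{definition}
The \textbf{Bisognano--Wichmann property} holds on a subspace of $\HH$ if $Z_W(t)$ acts as the identity on it for all $W$ and $t$. The net has the B-W property if it holds on $\HH$.
\end{definition}

\subsection{Wigner particles and asymptotic operators}

Let $m\ge0$ be an eigenvalue of the mass operator on $\Om^\perp$. We denote the eigenspace by $\hh$ and the projection onto it by $P^{(1)}$. Our only assumption on these particles is
\begin{equation}\tag{BW$_1$}\label{BW1}
\text{the B-W property holds on }\hh .
\end{equation}
It is known to hold in the following cases.
\begin{itemize}
\item $m=0$, and $U|_\hh$ is a multiple of the scalar representation or of the sum of two representations with opposite integer helicities \cite[Prop.~5.1]{DM}. This covers photons.
\item $m>0$ and the spin is zero, whether or not the mass shell is isolated. This is the result of \cite{Mor}, applied to the single-particle net as in \cite{DM}.
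\item $m>0$, under the assumptions on the particle spectrum made in \cite{Mu01}.
\end{itemize}

For a Schwartz function $\vp(q)=\int\phi(x)e^{iq\cdot x}d^4x$ and a bounded operator $A$ we put
\begin{equation}\label{eq:smear}
A[\vp]:=\int\phi(x)A(x)\,d^4x ,
\end{equation}
so that $A[\vp]\Om=\vp(P)A\Om$. We use the notation
\[
\omega(\bq)=\sqrt{\bq^2+m^2},\qquad \sigma(q)=q^2-m^2,\qquad \Ga=\{q:\ q^0>0,\ \omega(\bq)>0\}.
\]
Let $\hh_c$ be the space of vectors in $\hh$ with compact spectral support in $\Ga$. Fix a real function $b\in C_0^\infty(1,2)$ with integral one and set $w(y)=\int b(s)e^{isy}ds$. For $A\in\A_\loc$ and $\tau\in\RR$ define
\begin{equation}
A_\tau[\vp]:=A[\,w(\tau\sigma)\,\vp\,].
\end{equation}
These are the LSZ approximants, averaged over times of order $\tau$ in a Lorentz invariant way, cf.\ (\ref{eq:slices}). Finally, $\Lim$ denotes the weak limit along a fixed ultrafilter on $(0,\infty)$ which converges to $\infty$.

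\begin{proposition}\label{prop:lsz}
There are operators $a^*_\ex(\xi):D_c\to D_c$, where $\ex\in\{\out,\inc\}$, depending linearly on $\xi\in\hh_c$, with the following properties.
\begin{enumerate}
\item[(a)] If $\xi=\vp(P)P^{(1)}A\Om$ with $A\in\A_\loc$ and $\vp\in C_0^\infty(\Ga)$, then for $\Psi\in D_c$
\[
a^*_\out(\xi)\Psi=\Lim_\tau A_\tau[\vp]\Psi,\qquad a^*_\inc(\xi)\Psi=\Lim_\tau A_{-\tau}[\vp]\Psi .
\]
\item[(b)] $\|a^*_\ex(\xi)\Pi_E\|\le c_{K,E}\|\xi\|$ if the spectral support of $\xi$ lies in the compact set $K\subset\Ga$.
\item[(c)] $a^*_\ex(\xi)\Om=\xi$ and $U(\lambda)a_\ex^*(\xi)U(\lambda)^*=a^*_\ex(U(\lambda)\xi)$.
\item[(d)] For $m=0$ these are the creation operators of Buchholz' asymptotic fields \cite{Bu77,AD17}. In particular they do not depend on the ultrafilter.
\end{enumerate}
\end{proposition}

By (b) and (c) the adjoint $a_\ex(\xi)$ of $a^*_\ex(\xi)$ is defined on $D_c$, and it lowers the energy by at least $\eps$ if $\xi$ has energy at least $\eps$. We refer to the four families $a^*_\out,a_\out,a^*_\inc,a_\inc$ as the \emph{asymptotic operators}. For $m>0$ we neither prove nor need that they satisfy canonical commutation relations on all of $D_c$. Our first result describes how the modular objects act on them.

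\begin{theorem}\label{thm:modular}
Assume \eqref{BW1}. Then for every wedge $W$, all $t\in\RR$ and all $\xi\in\hh_c$ we have on $D_c$
\begin{align}
\De_W^{it}\,a^*_\ex(\xi)\,\De_W^{-it}&=a^*_\ex\big(U(\lambda_W(-2\pi t))\xi\big),\label{eq:thm-delta}\\
J_W\,a^*_\out(\xi)\,J_W&=a^*_\inc(J_W\xi).\label{eq:thm-J}
\end{align}
Consequently $Z_W(t)$ commutes with all asymptotic operators.
\end{theorem}
\begin{proof} See Sects.~\ref{sec:invariant}--\ref{sec:proof-modular}. \end{proof}

Let $\HH^\ex$ be the closed span of the vectors $a^*_\ex(\xi_1)\cdots a^*_\ex(\xi_n)\Om$, $n\ge0$. Asymptotic completeness is the statement $\HH^\out=\HH$. Let $\HH^\as$ be the closed span of the vectors obtained from $\Om$ by applying arbitrary products of asymptotic operators, in which incoming and outgoing factors may alternate. It contains $\HH^\out$ and $\HH^\inc$. Each of the following conditions holds in an asymptotically complete theory.
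\begin{enumerate}
\item[(R)] \textbf{Radiation.} For every $E>0$ there is an $\eps>0$ with this property: if $0\neq\Psi\in\Pi_E\HH$ is orthogonal to $\HH^\out$ and $\HH^\inc$, then $a_\out(\xi)\Psi\ne0$ or $a_\inc(\xi)\Psi\neq0$ for some $\xi\in\hh_c$ of energy at least $\eps$.
\item[(C)] \textbf{Cyclicity.} $\HH^\as=\HH$.
\item[(S)] \textbf{Scalar charges.} Every bounded operator which commutes with the translations and with the asymptotic operators commutes with the Lorentz transformations.
\end{enumerate}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(\A,U,\Om)$ be a local net containing Wigner particles which satisfy \eqref{BW1}. Then the B-W property holds on $\HH^\as$. Moreover,
\[
\mathrm{(R)}\ \Longrightarrow\ \mathrm{(C)}\ \Longrightarrow\ \mathrm{(S)}\ \Longrightarrow\ \text{the net has the B-W property}.
\]
\end{theorem}
\begin{proof} Follows from Theorem~\ref{thm:modular}, see Sect.~\ref{sec:proof-main}. \end{proof}

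If several masses satisfy \eqref{BW1}, their asymptotic operators can be used together, with the same proof. For massless particles let $\A^\out$ and $\A^\inc$ be the von Neumann algebras generated by the Weyl operators of Buchholz' asymptotic fields, see Appendix~\ref{app}.

\begin{corollary}\label{cor:photons}
Suppose that the massless particles of a local net have helicity zero or helicities $(h,-h)$, $h\in\mathbb N$. Then $Z_W(t)$ commutes with $\A^\out\vee\A^\inc$. The net has the B-W property if \textup{(R)} holds, or if $\Om$ is cyclic for $\A^\out\vee\A^\inc$.
\end{corollary}

The theorem of \cite{DM} is the case in which $\Om$ is cyclic for $\A^\out$ alone. As explained there, the B-W property puts the net into the setting of \cite{GL95}. Thus wedge duality and the PCT and spin-statistics theorems hold under any of the conditions (R), (C), (S).

\begin{remark}
In the vacuum sector of QED, a vector orthogonal to $\HH^\out$ and $\HH^\inc$ describes a process with charged particles both in the initial and in the final state. Asymptotic completeness of photons would forbid such vectors. Condition (R) allows them, and asks only that they contain an incoming or outgoing photon above some energy with non-zero probability, however small. Bremsstrahlung and pair annihilation are expected to ensure this. Below a threshold up to which the photons are complete, (R) is empty. Of course (R) remains a hypothesis for QED, which has not been constructed.
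\end{remark}

\begin{remark}
Completeness of photons below a threshold does not suffice by itself. Take the free scalar field of mass $m>0$ with internal space $L^2(\mathcal L_+^\uparrow)$, and let the Lorentz group act also on this space. This net violates the B-W property, cf.\ \cite[Sect.~5]{Mor}. So does its tensor product with the free Maxwell net, although all states of energy less than $m$ are scattering states of photons. Theorem~\ref{thm:main} says that one feature of this example is unavoidable. Whenever a theory with photons violates the B-W property, it has a conserved quantity which is not a Lorentz scalar and commutes with all incoming and outgoing photon operators.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular objects and the momentum}

By covariance it suffices to treat $W=W_1$. We write $\M=\A(W)$, drop the index $W$ from $\De$ and $J$, and let $S=J\De^{1/2}$. The Tomita operator of $\M'$ is $S^*=J\De^{-1/2}$. For a momentum $k$ put $k^\pm=k^0\pm k^1$, $k_\perp=(k^2,k^3)$ and $\hat k=(k^0,k^1,-k_\perp)$. Borchers' theorem \cite{Bo92} states that
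\begin{equation}\label{eq:borchers}
\De^{it}U(x)\De^{-it}=U(\Lambda_W(-2\pi t)x),\qquad JU(x)J=U(-x^0,-x^1,x_\perp).
\end{equation}
Hence, for every bounded Borel function $v$,
\begin{equation}\label{eq:borchers-P}
\De^{it}v(P)\De^{-it}=v(\Lambda_W(2\pi t)P),\qquad Jv(P)J=\bar v(\hat P).
\end{equation}
In particular $\De^{it}$ and $J$ leave $\hh$, $\hh_c$ and $D_c$ invariant.

By Lorentz covariance, the restriction of the spectral measure of $P$ to a mass hyperboloid, or to the light cone without its tip, is absolutely continuous with respect to the invariant measure. We will use two consequences:
\begin{equation}\label{eq:null}
\ker P^+=\mathbb C\Om,\qquad \one_{\{q_\perp=0\}}(P)\,\hh=\{0\}.
\end{equation}

The next fact is standard.

\begin{lemma}\label{lem:core}
Let $T$ be positive, self-adjoint and injective. A dense subspace $\mathcal D\subset D(T^{1/2})$ which is invariant under all $T^{it}$ is a core for $T^{1/2}$.
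\end{lemma}
\begin{proof}
Let $\psi$ be orthogonal to $\mathcal D$ in the graph scalar product, and let $F$ be the spectral measure of $T$. For $\phi\in\mathcal D$ the finite measure $(1+y)\,d\lan\psi,F(y)\phi\ran$ integrates all functions $y^{it}$ to zero. So it vanishes, and $\lan\psi,\phi\ran=0$. Thus $\psi=0$.
\end{proof}

\subsection{Multipliers}\label{sec:mult}

We call a function $g$ on $\overline V_+\times\overline V_+$ a \emph{multiplier} if
\[
g(k',k)=\int d\mu(y)\,u_y(k')v_y(k),
\]
where $\mu$ is a finite complex Borel measure on some $\RR^n$, and $u_y,v_y$ are uniformly bounded Borel functions depending pointwise continuously on $y$. For a bounded operator $B$ we form the double operator integral \cite{BS}
\begin{equation}
B[g]:=\int d\mu(y)\,u_y(P)\,B\,v_y(P).
\end{equation}
The map $B\mapsto B[g]$ is $\sigma$-weakly continuous, because it is the adjoint of a Bochner integral in the trace class. If $B$ has rank one, a matrix element of $B[g]$ is the integral of $g$ against a product of two spectral measures. So $B[g]$ depends only on $B$ and $g$, first for $B$ of finite rank and then for all $B$. It follows that $(B[g])[g']=B[gg']$. For $g(k',k)=\vp(k'-k)$ we recover (\ref{eq:smear}). In particular, if $q^0\ge\eps$ on $\supp\vp$, then $X=B[\vp]$ satisfies
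\begin{equation}\label{eq:transfer}
\Pi_EX=\Pi_EX\Pi_{E-\eps}\qquad\text{for all }E .
\end{equation}

\subsection{Two estimates on states of bounded energy}

The first estimate is a matrix version of a lemma of Buchholz \cite{Bu90}.

\begin{lemma}\label{lem:energy}
Let $X_1,\dots,X_N$ be bounded operators satisfying \eqref{eq:transfer} with $\eps>0$. Let $\gamma$ be the norm of the operator matrix $(\Pi_E[X_i^*,X_j]\Pi_E)_{ij}$. Then for $\eta_i\in\Pi_E\HH$
\[
\Big\|\sum_iX_i\eta_i\Big\|^2\le(1+E/\eps)\,\gamma\sum_i\|\eta_i\|^2 .
\]
\end{lemma}
\begin{proof}
For $E'\le E$ let $\beta(E')$ be the squared norm of the map $(\eta_i)\mapsto\sum_iX_i\eta_i$ on $(\Pi_{E'}\HH)^N$. On this space
\[
\Big\|\sum_iX_i\eta_i\Big\|^2=\sum_{i,j}\lan\eta_i,[X_i^*,X_j]\eta_j\ran+\sum_{i,j}\lan X_j^*\eta_i,X_i^*\eta_j\ran
\le\gamma\sum_i\|\eta_i\|^2+\sum_{i,j}\|X_j^*\eta_i\|^2 .
\]
Taking adjoints in (\ref{eq:transfer}) gives $\sum_j\|X_j^*\eta\|^2\le\beta(E'-\eps)\|\eta\|^2$ for $\eta\in\Pi_{E'}\HH$. Thus $\beta(E')\le\gamma+\beta(E'-\eps)$, and $\beta$ vanishes for negative arguments.
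\end{proof}

The second estimate says that a state of bounded energy looks like the vacuum in most of space. Statements of this kind were derived from phase space conditions in \cite{Dy08}. The version we need follows from the spectrum condition and the Sobolev inequality.

\begin{lemma}\label{lem:average}
Let $C$ be a norm limit of smooth local operators. Let $F_n$ be functions on $\RR^3$ with $\sup_n\|F_n\|_1<\infty$ and $\|F_n\|_{6/5}\to0$. Then for every $E$
\[
\Big\|\Pi_E\int d^3x\,F_n(\bx)\big(C(0,\bx)-\lan\Om,C\Om\ran\big)\Pi_E\Big\|\to0 .
\]
\end{lemma}
\begin{proof}
By the bound on $\|F_n\|_1$ we may assume that $C$ is smooth, local and self-adjoint. Let $\Psi\in\Pi_E\HH$ be a unit vector and put $\varrho(\bx)=\lan\Psi,C(0,\bx)\Psi\ran-\lan\Om,C\Om\ran$. For real $F\in C_0^\infty(\RR^3)$ let $G=\int F(\bx)C(0,\bx)\,d^3x$, and let $T=P^0\pm P^j\ge0$. The commutator $[T,G]$ is bounded, so $e^{isG}$ preserves $D(T)$. Locality gives $\|[[T,G],G]\|\le c\|F\|_2^2$, where $c$ depends only on $C$. By Taylor's formula, for all real $s$,
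\[
0\le\lan e^{isG}\Psi,Te^{isG}\Psi\ran\le2E+s\,\lan\Psi,i[T,G]\Psi\ran+\tfrac12cs^2\|F\|_2^2 .
\]
Hence $|\lan\Psi,[T,G]\Psi\ran|\le2\sqrt{cE}\,\|F\|_2$. Subtracting the two choices of sign we get $|\int F\,\partial_j\varrho|\le2\sqrt{cE}\,\|F\|_2$, so that $\|\partial_j\varrho\|_2\le2\sqrt{cE}$.

By the cluster property of the vacuum \cite{Haag}, $C(0,\bx)$ tends weakly to $\lan\Om,C\Om\ran$ as $|\bx|\to\infty$. So $\varrho$ vanishes at infinity. The Sobolev inequality now gives $\|\varrho\|_6\le c'\sqrt E$, uniformly in $\Psi$, and the claim follows from H\"older's inequality.
\end{proof}

\section{Asymptotic operators on states of bounded energy}\label{sec:asymptotic}

Put $\kappa_\pm(q)=q^0\pm\omega(\bq)$, so that $\sigma=\kappa_+\kappa_-$. For $\eps>0$ let $\Sch_\eps$ be the space of Schwartz functions supported in $\{q^0\ge\eps,\ \omega(\bq)\ge\eps\}$. We begin with the usual LSZ approximants $A[e^{it\kappa_-}\vp]$ at time $t$.

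\begin{lemma}\label{lem:slice}
\textup{(a)} For $A\in\A_\loc$ and $\eps>0$ there is a continuous seminorm $|\cdot|$ on the Schwartz space such that
\[
\|A[e^{it\kappa_-}\vp](1+P^0)^{-1}\|\le|\vp|\qquad\text{for all }t\in\RR,\ \vp\in\Sch_\eps .
\]
\textup{(b)} Let $A_i\in\A_\loc$, $\eta_i\in\Pi_E\HH$, and let $\vp_i\in\Sch_\eps$ have compact support, $i=1,\dots,N$. Then
\[
\limsup_{|t|\to\infty}\Big\|\sum_iA_i[e^{it\kappa_-}\vp_i]\eta_i\Big\|^2\le(1+E/\eps)\Big\|\sum_i\vp_i(P)A_i\Om\otimes\eta_i\Big\|^2 .
\]
\end{lemma}
\begin{proof}
(a) We have $X:=A[e^{it\kappa_-}\vp]=\int dx^0\int d^3x\,F_{x^0}(\bx)A(t+x^0,\bx)$, where
\[
\int d^3x\,F_{x^0}(\bx)e^{-i\bq\cdot\bx}=\frac{e^{-it\omega(\bq)}}{2\pi}\int dq^0\,e^{-iq^0x^0}\vp(q^0,\bq).
\]
By Plancherel's theorem, $\|F_{x^0}\|_2$ is independent of $t$ and decreases rapidly in $x^0$, with constants which are Schwartz seminorms of $\vp$. By locality and the Cauchy--Schwarz inequality,
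\[
\|[X^*,X]\|\le c\iint dx^0dy^0\,(1+|x^0-y^0|)^3\,\|F_{x^0}\|_2\|F_{y^0}\|_2 .
\]
Lemma~\ref{lem:energy} bounds $\|X\Pi_E\|$ by $(1+E/\eps)^{1/2}$ times a seminorm of $\vp$. Summation over dyadic energy intervals gives the claim.

(b) Put $X_{i,t}=A_i[e^{it\kappa_-}\vp_i]$, $B_i=A_i[\vp_i]$ and $G_{ij}=\lan B_i\Om,B_j\Om\ran$. Choose $\tilde f\in C_0^\infty(\{\omega>0\})$ equal to one on the spatial projections of all $\supp\vp_i$. Then
\[
X_{i,t}=\int d^3x\,f_t(\bx)B_i(t,\bx),\qquad f_t(\bx)=(2\pi)^{-3}\int d^3q\,e^{i\bq\cdot\bx-it\omega(\bq)}\tilde f(\bq).
\]
Here $\|f_t\|_2$ is constant, and $\|f_t\|_\infty\to0$ as $|t|\to\infty$ by the dispersive estimate for the Klein--Gordon or wave equation. With $C_{\br}=[B_i^*,B_j(0,\br)]$ we have
\[
[X_{i,t}^*,X_{j,t}]=\int d^3r\int d^3x\ \overline{f_t(\bx)}f_t(\bx+\br)\,C_{\br}(t,\bx).
\]
The norm of $C_{\br}$ decreases rapidly in $\br$. For fixed $\br$ the function $\overline{f_t}\,f_t(\cdot+\br)$ is bounded in $L^1$ and tends to zero in $L^\infty$, hence in $L^{6/5}$. The vacuum expectation value of the whole commutator is $G_{ij}$, since $X_{i,t}^*\Om=0$. As time translations commute with $\Pi_E$, Lemma~\ref{lem:average} and dominated convergence in $\br$ give
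\[
\|\Pi_E([X_{i,t}^*,X_{j,t}]-G_{ij})\Pi_E\|\to0 .
\]
For $\delta>0$ let $R=(G+\delta)^{1/2}$. Apply Lemma~\ref{lem:energy} to the operators $\sum_iX_{i,t}(R^{-1})_{ij}$ and the vectors $\sum_lR_{jl}\eta_l$. The matrix of commutators tends to $R^{-1}GR^{-1}\le1$. So the limit superior in (b) is at most $(1+E/\eps)\sum_{i,j}(G+\delta)_{ij}\lan\eta_i,\eta_j\ran$. Now let $\delta\to0$.
\end{proof}

The invariant approximants are averages of these operators. Indeed, the substitution $s\to s/\kappa_+$ in the definition of $w$ gives
\begin{equation}\label{eq:slices}
A_\tau[\vp]=\int_0^\infty ds\,A[e^{i\tau s\kappa_-}\vp_s],\qquad \vp_s:=\kappa_+^{-1}\,b(s/\kappa_+)\,\vp .
\end{equation}
For $\vp\in\Sch_\eps$ the map $s\mapsto\vp_s\in\Sch_\eps$ is continuous and vanishes for small $s$. It decreases rapidly in every seminorm, because $\kappa_+\ge s/2$ on $\supp\vp_s$.

\begin{lemma}\label{lem:invariant}
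\textup{(a)} If $A\in\A_\loc$ and $\vp\in\Sch_\eps$, then $\sup_\tau\|A_\tau[\vp](1+P^0)^{-1}\|<\infty$.

\textup{(b)} If $\vp\in C_0^\infty(\RR^4)$ and $\sigma\ne0$ on $\supp\vp$, then $\|A_\tau[\vp]\|\to0$ as $|\tau|\to\infty$.

\textup{(c)} Let $K\subset\Ga$ be compact. If $A_i\in\A_\loc$, $\eta_i\in\Pi_E\HH$ and the smooth functions $\vp_i$ are supported in $K$, then
\[
\limsup_{|\tau|\to\infty}\Big\|\sum_iA_{i,\tau}[\vp_i]\eta_i\Big\|\le c_{K,E}\Big\|\sum_i\vp_i(P)P^{(1)}A_i\Om\otimes\eta_i\Big\| .
\]
\end{lemma}
\begin{proof}
Part (a) follows from (\ref{eq:slices}) and Lemma~\ref{lem:slice}(a). In (b), $w(\tau\sigma)\vp$ tends to zero in the Schwartz space.

In (c), the integral (\ref{eq:slices}) runs over a compact subinterval of $(0,\infty)$ determined by $K$, and the factor $\kappa_+^{-1}b(s/\kappa_+)$ is uniformly bounded on $K$. Lemma~\ref{lem:slice} and Fatou's lemma give the asserted bound without the projection $P^{(1)}$. Let $\theta\in C_0^\infty(\RR)$ be equal to one near zero. By (b), the left hand side does not change if each $\vp_i$ is replaced by $\theta(\sigma/\delta)\vp_i$. As $\delta\to0$, the vector $\theta(\sigma(P)/\delta)\vp_i(P)A_i\Om$ tends to $\vp_i(P)P^{(1)}A_i\Om$.
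\end{proof}

Let $\KK=\hh\otimes\HH$, with momentum operators $\mathsf q=P\otimes1$ and $\mathsf k=1\otimes P$. For an open set $K$ with compact closure in $\Ga$ put $\KK_{K,E}=\one_K(P)\hh\otimes\Pi_E\HH$, and let $\KK_c$ be the union of these subspaces. By Lemma~\ref{lem:invariant}, the formulas
\begin{equation}
\V^{\out/\inc}\Big(\sum_i\vp_i(P)P^{(1)}A_i\Om\otimes\eta_i\Big):=\Lim_\tau\sum_iA_{i,\pm\tau}[\vp_i]\eta_i
\end{equation}
are consistent. They extend by continuity to linear maps $\V^\ex:\KK_c\to\HH$ which are bounded on each $\KK_{K,E}$.

For a translation we have $U(x)A_\tau[\vp]U(x)^*=A_\tau[e^{iq\cdot x}\vp]$. For an element $\lambda$ covering the Lorentz transformation $\Lambda$ we have
\[
U(\lambda)A_\tau[\vp]U(\lambda)^*=(U(\lambda)AU(\lambda)^*)_\tau[\vp\circ\Lambda^{-1}],
\]
since $\sigma$ is invariant. By Lemma~\ref{lem:invariant}(b) we may shrink $\supp\vp$ towards the mass shell, so that also $\vp\circ\Lambda^{-1}$ is supported in $\Ga$. Therefore, for all Poincar\'e transformations $\lambda$ and all bounded Borel functions $v$,
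\begin{equation}\label{eq:V-cov}
U(\lambda)\V^\ex=\V^\ex\big(U(\lambda)\otimes U(\lambda)\big),\qquad v(P)\V^\ex=\V^\ex\,v(\mathsf q+\mathsf k)\qquad\text{on }\KK_c .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lsz}]
Put $a^*_\ex(\xi)\Psi:=\V^\ex(\xi\otimes\Psi)$. This vector lies in $D_c$ by (\ref{eq:V-cov}), and (a), (b) and covariance have just been shown. Since $w(0)=1$ and $w$ vanishes at infinity, $A_\tau[\vp]\Om$ tends to $\vp(P)P^{(1)}A\Om$. This completes (c). Part (d) is proved in Appendix~\ref{app}.
\end{proof}

\section{Bisognano--Wichmann property and asymptotic operators}\label{sec:BW}

\subsection{Boost invariant multipliers and the Tomita operator}\label{sec:invariant}

For $k'^+,k^+>0$ consider the variables
\[
I(k',k):=\big(\rho,\ k'^+k'^-,\ k'_\perp,\ k^+k^-,\ k_\perp\big)\in\RR^7,\qquad \rho:=\log(k'^+/k^+).
\]
They are invariant when the same boost $\Lambda_W(t)$ is applied to $k'$ and $k$. We identify $g\in C_0^\infty(\RR^7)$ with the function $g(I(k',k))$, extended by zero to $k'^+k^+=0$, and we put
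\[
\check g(k',k):=\overline{g(\hat k',\hat k)} .
\]
For $\nu,\alpha\in\RR$ and $z\in\RR^2$ let
\[
v_{\nu,\alpha,z}(k):=\exp i\big(\nu\log k^++\alpha k^+k^-+z\cdot k_\perp\big)\quad\text{if }k^+>0,
\]
and $v_{\nu,\alpha,z}(k):=0$ otherwise. By Fourier inversion on $\RR^7$ there is a finite measure $\mu$ such that
\begin{equation}\label{eq:expansion}
g(k',k)=\int d\mu(\nu,\alpha',z',\alpha,z)\ v_{\nu,\alpha',z'}(k')\,v_{-\nu,\alpha,z}(k).
\end{equation}
So $g$ is a multiplier. It is essential that the two exponents of the null momentum are opposite.

In what follows $(\N,T)$ stands for either $(\M,S)$ or $(\M',S^*)$. We put $\N_a=U(a)\N U(a)^*$. Its Tomita operator is $T_a=U(a)TU(a)^*$.

\begin{lemma}\label{lem:key}
Suppose that $\N_a\subset\N$ and $A\in\N\cap\N_a'$. Let $X\in\N_a$ and $g\in C_0^\infty(\RR^7)$. Then $A[g]X\Om\in D(T)$, and
\[
T\,A[g]X\Om=A^*[\check g]\,X^*\Om .
\]
\end{lemma}
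\begin{proof}
For $Y\in\N_a$ we have $TAY\Om=Y^*A^*\Om=A^*Y^*\Om$. Since $T$ is closed and $\N_a\Om$ is a core for $T_a$,
\begin{equation}\label{eq:A-maps}
A\,D(T_a)\subset D(T),\qquad TA\zeta=A^*T_a\zeta\quad\text{for }\zeta\in D(T_a).
\end{equation}
Let $v=v_{\nu,\alpha,z}$ and $\check v(k)=\overline{v(\hat k)}$. By (\ref{eq:borchers-P}) we have $\De^{it}v(P)=v(P)(e^{2\pi\nu}\De)^{it}$. Hence $\De^{\pm1/2}v(P)\supset e^{\pm\pi\nu}v(P)\De^{\pm1/2}$, and so
\begin{equation}\label{eq:v-maps}
T\,v(P)\supset e^{\pm\pi\nu}\,\check v(P)\,T ,
\end{equation}
with the upper sign for $T=S$ and the lower sign for $T=S^*$. As $v(P)$ and $\check v(P)$ commute with $U(a)$, the same relation holds for $T_a$.

Now let $v'=v_{\nu,\alpha',z'}$ and $v=v_{-\nu,\alpha,z}$. We apply (\ref{eq:v-maps}) to $v'$ and $T$, then (\ref{eq:A-maps}), and then (\ref{eq:v-maps}) to $v$ and $T_a$. The two exponential factors cancel, and we obtain
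\[
T\,v'(P)\,A\,v(P)\,X\Om=\check v'(P)\,A^*\,\check v(P)\,X^*\Om .
\]
The vectors on which $T$ acts here, and their images, are bounded and continuous in the parameters. We integrate against the measure $\mu$ of (\ref{eq:expansion}) and use that $T$ is closed and antilinear.
\end{proof}

\subsection{The limit of large times}

The momentum transfer $q=k'-k$ satisfies
\[
q_\perp=k'_\perp-k_\perp,\qquad q^+q^-=(e^\rho-1)(e^{-\rho}k'^+k'^--k^+k^-).
\]
Thus $q_\perp$, $q^+q^-$ and $\sigma(q)=q^+q^--q_\perp^2-m^2$ are smooth functions of $I$ on all of $\RR^7$. Let $\mathcal X\subset\RR^7$ be the open set on which $\rho>0$, $q^+q^->0$ and $q_\perp\ne0$. On this set $q\in\Ga$. For $\chi\in C_0^\infty(\mathcal X)$ we denote by $\boldsymbol\chi$ the operator $\chi(\mathsf q+\mathsf k,\mathsf k)$ on $\KK$.

\begin{lemma}\label{lem:bounded}
For $\chi\in C_0^\infty(\mathcal X)$ the map $\V^\ex\boldsymbol\chi$ extends from $\KK_c$ to a bounded operator $\V^\ex_\chi:\KK\to\HH$.
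\end{lemma}
\begin{proof}
Let $Q_n$, $n\in\mathbb Z$, be the spectral projection of $\mathsf q^++\mathsf k^+$ for $[2^n,2^{n+1})$. The set of pairs $(q,k)$ with $\chi(q+k,k)\ne0$ and $1\le q^++k^+\le2$ is relatively compact in $\Ga\times\overline V_+$. So the range of $\boldsymbol\chi Q_0$ lies in some $\KK_{K,E}$, and $\V^\ex\boldsymbol\chi Q_0$ is bounded. The boosts commute with $\boldsymbol\chi$ and shift the index $n$. By (\ref{eq:V-cov}), all operators $\V^\ex\boldsymbol\chi Q_n$ therefore have the same norm, and their ranges are mutually orthogonal. Their sum is the required extension.
\end{proof}

Let $\A_\sm$ be the set of operators $\int\phi(x)A_1(x)\,d^4x$ with $A_1\in\A_\loc$ and $\phi\in C_0^\infty(\RR^4)$. These operators are local and smooth, and $\A_\sm$ is stable under adjoints and Poincar\'e transformations. For $\chi\in C_0^\infty(\mathcal X)$ put
\[
\chi_\tau:=w(\tau\sigma)\,\chi\in C_0^\infty(\RR^7).
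\]
Since $b$ is real, $\overline{w(y)}=w(-y)$. Hence
\begin{equation}\label{eq:reverse}
(\chi_\tau)\check{\ }=(\check\chi)_{-\tau}.
\end{equation}

\begin{lemma}\label{lem:limit}
For $A\in\A_\sm$, $\chi\in C_0^\infty(\mathcal X)$ and $\eta\in D(P^0)$,
\[
\Lim_\tau A[\chi_{\pm\tau}]\,\eta=\V_\chi^{\out/\inc}\big(P^{(1)}A\Om\otimes\eta\big).
\]
\end{lemma}
\begin{proof}
Write $A=A_1[\vp]$ with $A_1\in\A_\loc$ and a Schwartz function $\vp$. Choose a function $\chi_1\in C_0^\infty\big((0,\infty)\times(\RR^2\setminus\{0\})\big)$ such that $\chi_0(q):=\one_{\{q^0>0\}}\,\chi_1(q^+q^-,q_\perp)$ equals one whenever $q=k'-k$ and $\chi(k',k)\neq0$. The function $\chi_0$ is smooth with polynomially bounded derivatives, and $\chi_0\vp\in\Sch_\eps$ for some $\eps>0$. By Sect.~\ref{sec:mult},
\[
A[\chi_\tau](1+P^0)^{-1}=\big(A_{1,\tau}[\chi_0\vp]\,(1+P^0)^{-1}\big)[\chi].
\]
This is bounded uniformly in $\tau$ by Lemma~\ref{lem:invariant}(a). So both sides of the asserted equation are continuous in $\eta$ with respect to the graph norm of $P^0$. They both vanish for $\eta=\Om$. By (\ref{eq:null}) we may thus assume that $\eta=\one_L(P)\eta$ for a compact set $L\subset\{k^+>0\}$.

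The differences $k'-k$ with $k\in L$ and $\chi(k',k)\ne0$ form a relatively compact subset of $\Ga$. Let $\psi\in C_0^\infty(\Ga)$ be equal to one on it, and put $\xi=\psi(P)P^{(1)}A\Om$. Then
\[
A[\chi_{\pm\tau}]\eta=\big(A_{\pm\tau}[\psi]\one_L(P)\big)[\chi]\,\eta .
\]
The operators $A_{\pm\tau}[\psi]\one_L(P)$ are uniformly bounded, and they converge weakly along the ultrafilter to $a^*_\ex(\xi)\one_L(P)$. Since multipliers are $\sigma$-weakly continuous, the limit in question is $\big(a^*_\ex(\xi)\one_L(P)\big)[\chi]\,\eta$. We expand $\chi$ as in (\ref{eq:expansion}) and use (\ref{eq:V-cov}) in the form
\[
v'(P)\,a^*_\ex(\xi)\,v(P)\eta=\V^\ex\,v'(\mathsf q+\mathsf k)\,v(\mathsf k)\,(\xi\otimes\eta).
\]
After integration this gives $\V^\ex\boldsymbol\chi(\xi\otimes\eta)$. By the choice of $\psi$, this equals $\V^\ex_\chi(P^{(1)}A\Om\otimes\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modular}}\label{sec:proof-modular}

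On $\KK$ we introduce $\boldsymbol\De=\De|_\hh\otimes\De$, $\mathsf J=J|_\hh\otimes J$ and $\mathsf S=\mathsf J\boldsymbol\De^{1/2}$. Then $\mathsf S^*=\mathsf J\boldsymbol\De^{-1/2}$. We let $\mathsf T=\mathsf S$ if $T=S$, and $\mathsf T=\mathsf S^*$ if $T=S^*$.

\begin{proposition}\label{prop:intertwine}
Assume \eqref{BW1} and let $\chi\in C_0^\infty(\mathcal X)$. For both choices of $T$,
\[
T\,\V^\out_\chi\supset\V^\inc_{\check\chi}\,\mathsf T,\qquad T\,\V^\inc_\chi\supset\V^\out_{\check\chi}\,\mathsf T .
\]
\end{proposition}
\begin{proof}
Put $W_\N=W$ if $\N=\M$, and $W_\N=W'$ if $\N=\M'$. We call $(A,X)$ an \emph{ordered pair} if there is an $a\in W_\N$ such that
\begin{itemize}
\item $A\in\A_\sm$ is localized in a double cone contained in $W_\N\cap(W_\N'+a)$,
\item $X\in\N_a$ is smooth.
\end{itemize}
In both cases isotony and locality give $\N_a\subset\N$ and $A\in\N\cap\N'_a$; wedge duality is not needed. By Lemma~\ref{lem:key} and (\ref{eq:reverse}),
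\[
T\,A[\chi_{\pm\tau}]X\Om=A^*[(\check\chi)_{\mp\tau}]X^*\Om .
\]
The vectors $X\Om$ and $X^*\Om$ lie in $D(P^0)$, so Lemma~\ref{lem:limit} applies to both sides. The graph of $T$ is a closed real subspace, hence weakly closed. With $\Theta=P^{(1)}A\Om\otimes X\Om$ we have $\mathsf T\Theta=P^{(1)}A^*\Om\otimes X^*\Om$, and we obtain
\[
T\,\V_\chi^{\out/\inc}\Theta=\V_{\check\chi}^{\inc/\out}\,\mathsf T\Theta .
\]
Since the operators $\V^\ex_\chi$ are bounded and $T$ is closed, it remains to show that the span $\mathcal D$ of these vectors $\Theta$ is a core for $\mathsf T$. We verify the assumptions of Lemma~\ref{lem:core} for $\boldsymbol\De^{\pm1}$.

\emph{$\mathcal D$ is dense.} Let $A\in\A_\sm$. For $x$ in a non-empty open set, $A(x)$ is localized in a double cone with closure in $W_\N$, and then also in $W'_\N+a$ for a suitable $a\in W_\N$. For any such $a$ the vectors $X\Om$ with smooth $X\in\N_a$ are dense in $\HH$. So $\overline{\mathcal D}$ contains $U(x)P^{(1)}A\Om\otimes\HH$ for $x$ in an open set. By the spectrum condition and analytic continuation this holds for all $x$. Finally, $P^{(1)}\A_\sm\Om$ is total in $\hh$.

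\emph{$\mathcal D$ is invariant under $\boldsymbol\De^{it}$.} Let $\lambda=\lambda_W(-2\pi t)$. By \eqref{BW1},
\[
\boldsymbol\De^{it}\Theta=P^{(1)}\big(U(\lambda)AU(\lambda)^*\big)\Om\otimes\big(\De^{it}X\De^{-it}\big)\Om .
\]
By (\ref{eq:borchers}), $\De^{it}X\De^{-it}$ is a smooth element of $\N_{\lambda a}$. The operator $U(\lambda)AU(\lambda)^*$ belongs to $\A_\sm$ and is localized in $W_\N\cap(W_\N'+\lambda a)$. So we have again an ordered pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
For $\Theta\in D(\boldsymbol\De)$ we apply Proposition~\ref{prop:intertwine} twice:
\[
\De\V^\out_\chi\Theta=S^*S\,\V^\out_\chi\Theta=S^*\V^\inc_{\check\chi}\,\mathsf S\Theta=\V^\out_\chi\,\mathsf S^*\mathsf S\Theta=\V^\out_\chi\boldsymbol\De\Theta .
\]
The same holds for $\V_\chi^\inc$. A bounded operator which intertwines two self-adjoint operators also intertwines their Borel functions. Therefore
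\[
\De^{it}\V^\ex_\chi=\V^\ex_\chi\boldsymbol\De^{it},\qquad \De^{1/2}\V^\ex_\chi\supset\V^\ex_\chi\boldsymbol\De^{1/2}.
\]
Inserting the second relation into $S\V^\out_\chi\supset\V^\inc_{\check\chi}\mathsf S$, and using that $\boldsymbol\De^{1/2}$ has dense range, we get $J\V^\out_\chi=\V^\inc_{\check\chi}\mathsf J$.

Now choose $\chi^{(n)}\in C_0^\infty(\mathcal X)$ with values in $[0,1]$ which converge to one pointwise on $\mathcal X$. By (\ref{eq:null}), on $\hh\otimes\Om^\perp$ we have $k^+>0$, $q^\pm>0$ and $q_\perp\ne0$ almost everywhere, that is, $I(q+k,k)\in\mathcal X$. Since $\V^\ex$ is bounded on each $\KK_{K,E}$,
\[
\V^\ex_{\chi^{(n)}}(\xi\otimes\eta)\to a^*_\ex(\xi)\eta\qquad\text{for }\xi\in\hh_c,\ \eta\in D_c\cap\Om^\perp ,
\]
and likewise with $\check\chi^{(n)}$ in place of $\chi^{(n)}$. Hence
\[
\De^{it}a^*_\ex(\xi)\eta=a^*_\ex(\De^{it}\xi)\De^{it}\eta,\qquad Ja^*_\out(\xi)\eta=a^*_\inc(J\xi)J\eta .
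\]
For $\eta=\Om$ these relations are trivial. Together with \eqref{BW1} they give (\ref{eq:thm-delta}) and (\ref{eq:thm-J}) for $W=W_1$, and for all wedges by covariance. Comparing with Proposition~\ref{prop:lsz}(c), we see that $Z_W(t)$ commutes with the creation operators. It commutes with the annihilation operators because $Z_W(t)^*=Z_W(-t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

The unitaries $Z_W(t)$ fix $\Om$ and commute with the asymptotic operators, so they act trivially on $\HH^\as$. This is the first assertion.

(R)$\Rightarrow$(C). The orthogonal complement of $\HH^\as$ is translation invariant, and its intersection with $D_c$ is invariant under the asymptotic operators. If it is non-zero, it contains a vector $\Psi\ne0$ of energy at most $E$, for some $E>0$. By (R), some annihilation operator maps $\Psi$ to a non-zero vector of energy at most $E-\eps$, which is again orthogonal to $\HH^\as$. We can repeat this step indefinitely with the same $\eps$. This contradicts the positivity of the energy.

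(C)$\Rightarrow$(S). An operator commuting with the translations maps $\Om$ to a multiple $c\,\Om$. If it also commutes with the asymptotic operators, it equals $c$ on $\HH^\as=\HH$.

(S)$\Rightarrow$ B-W. The following argument is due to Morinelli \cite[Prop.~3.2]{Mor}. By Theorem~\ref{thm:modular} and (S), $Z_W(t)$ commutes with a rotation taking $W$ to $W'$. So $Z_{W'}(t)=Z_W(t)$, that is,
\[
\De_{W'}^{it}=Z_W(t)\,U(\lambda_W(2\pi t)).
\]
The right hand side normalizes $\A(W)$. Thus $\A(W)$ is a subalgebra of $\A(W')'$ which is invariant under its modular group and has $\Om$ as a cyclic vector. By Takesaki's theorem, $\A(W)=\A(W')'$. Hence $\De_{W'}=\De_W^{-1}$, which gives $Z_W(t)=Z_{W'}(t)=Z_W(-t)$. So $Z_W(2t)=1$ for all $t$. \qed

\begin{remark}
Condition (S) leaves room for internal symmetries which do not act on the particles. It holds, for example, if the operators considered in (S) form a direct sum of finite-dimensional matrix algebras. Indeed, the Lorentz transformations act continuously on this algebra, and $\mathrm{SL}(2,\mathbb C)$ is connected and has no non-trivial continuous homomorphism into a compact group.
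\end{remark}

\section{Conclusion and outlook}

We have shown that the modular objects of a wedge act geometrically on the asymptotic operators of a Wigner particle, on the whole Hilbert space, as soon as they do so on its single-particle space. The argument has three steps. First, the asymptotic operators are obtained from local ones by multipliers which are invariant under the boosts of the wedge. Second, Borchers' commutation relations make such multipliers compatible with the Tomita operators of the wedge algebra and of its commutant. Third, the single-particle B-W property provides a core on which this compatibility can be used. The remaining degrees of freedom enter only through a spectator vector, about which nothing has to be known. As a result, one species of particles is enough to establish the B-W property, provided that it interacts with the rest of the theory in the sense of (R), (C) or (S).

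Some questions remain open. We have treated local nets in the vacuum sector, and have not considered fermionic particles or charged sectors. We also do not know whether $\HH^\as$ is always the vacuum Hilbert space of a covariant subnet. If it is, (C) could be replaced by the purely local condition that no proper subtheory contains the particle.

\appendix

\section{Comparison with Buchholz' asymptotic fields}\label{app}

Let $m=0$. We treat the outgoing case; the incoming case follows by reversing the time. We use the following facts from \cite{Bu77,AD17}, see also \cite[Sects.~2.2, 3.1]{DM}. There is a $*$-invariant linear space $\A^{C_*}$ of smooth local operators such that $P^{(1)}\A^{C_*}\Om$ is dense in $\hh$. For $A\in\A^{C_*}$ and $t\geq1$ one puts
\[
\bar A(t):=\int dt'\,h_t(t')\,(-2t')\int_{S^2}d\bn\ \partial_0A(t',t'\bn),\qquad h_t(t'):=t^{-\beta}h\big(t^{-\beta}(t'-t)\big).
\]
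Here $d\bn$ is the normalized invariant measure, $0<\beta<1$, and $h\ge0$ is a test function with integral one, supported in $[-1,1]$. Then:
\begin{enumerate}
\item[(i)] $\bar A(t)(1+P^0)^{-1}$ is uniformly bounded, and $\bar A(t)$ converges strongly on $D_c$ to an operator $A^\out$. The function $x\mapsto A^\out(x)$ solves the wave equation.
\item[(ii)] On $D_c$, the operator $A^\out$ is a strong limit of finite sums of operators $B^\out[\vp]$, where $B\in\A^{C_*}$ and $\vp$ is a test function supported in a half-space $\{\pm n\cdot q>0\}$ with $n$ timelike and future directed.
\item[(iii)] For $A=A^*$ the operator $A^\out$ is essentially self-adjoint on $D(P^0)$. The algebra $\A^\out$ is generated by the unitaries $e^{iA^\out}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:lsz}(d)]
By density and part (b), it suffices to show that $A_\tau[\vp]\Psi\to A^\out[\vp]\Psi$ as $\tau\to\infty$, for $A\in\A^{C_*}$, $\vp\in C_0^\infty(\Ga)$ and $\Psi\in D_c$.

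Let $\psi\in C_0^\infty(\Ga)$ and $\psi'=|\bq|\psi/q^0$. Carrying out the integral over the sphere, we find
\[
\bar A(t)[\psi']=\int dt'\,h_t(t')\,A\big[(e^{it'\kappa_-}-e^{it'\kappa_+})\psi\big].
\]
The term containing $\kappa_+$ tends to zero in norm, because $\kappa_+$ is bounded away from zero on $\supp\psi$ and the Fourier transform of $h$ decreases rapidly. By (i), the left hand side converges on $D_c$ to $A^\out[\psi']$. This equals $A^\out[\psi]$, since $\psi'-\psi$ is divisible by $q^2$. Thus
\[
\int dt'\,h_t(t')\,A[e^{it'\kappa_-}\psi]\Psi\to A^\out[\psi]\Psi .
\]
We apply this with $t=\tau s$ and with $\psi=\vp_s$ from (\ref{eq:slices}), and integrate over $s$. The variable $s$ ranges over a compact subinterval of $(0,\infty)$, and $\int\vp_s\,ds=\vp$. By Lemma~\ref{lem:slice}(a) and dominated convergence, after the substitution $t'=\tau s'$,
\[
\int ds'\,A[e^{i\tau s'\kappa_-}\vp^\tau_{s'}]\Psi\to A^\out[\vp]\Psi,\qquad \vp^\tau_{s'}:=\int ds\,\tau h_{\tau s}(\tau s')\,\vp_s .
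\]
The kernel $\tau h_{\tau s}(\tau s')$ is an approximate identity of width $O(\tau^{\beta-1})$. So $\vp^\tau_{s'}\to\vp_{s'}$ in the Schwartz space, uniformly in $s'$, and $\vp^\tau_{s'}$ vanishes for $s'$ outside a fixed compact interval. By Lemma~\ref{lem:slice}(a) we may replace $\vp^\tau_{s'}$ by $\vp_{s'}$. The integral then becomes $A_\tau[\vp]\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:photons}]
Condition \eqref{BW1} holds by \cite[Prop.~5.1]{DM}. Let $\vp$ be a test function supported in $\{n\cdot q>0\}$. Its support meets the light cone in a compact subset of $\Ga$. By the wave equation, $B^\out[\vp]$ does not change if $\vp$ is cut off to a neighbourhood of this set. So $B^\out[\vp]$ is one of the operators $a^*_\out(\xi)$. For support in the opposite half-space it is one of the operators $a_\out(\xi)$.

By (ii) and Theorem~\ref{thm:modular}, $Z_W(t)$ commutes with $A^\out$ on $D_c$. For $A=A^*$ this domain is a core by (i) and (iii), and it is invariant under $Z_W(t)$. Hence $Z_W(t)$ commutes with $\A^\out$, and in the same way with $\A^\inc$. If $\Om$ is cyclic for $\A^\out\vee\A^\inc$, then $Z_W(t)\Om=\Om$ implies $Z_W(t)=1$. The assertion concerning (R) is contained in Theorem~\ref{thm:main}.
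\end{proof}

\end{document}
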